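\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Kee}{\mathbb K}
\newcommand{\B}{\mathscr B}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\act}{\triangleright}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Manin triples in characteristic $2$]{A short proof of the theorem on
Manin triples for Lie superalgebras in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benayadi and Bouarroudj found three conditions under which Lie superalgebra
structures on $\fg$ and $\fg^*$, over a field of characteristic $2$, extend to
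a Manin triple. They deduced this from a theorem on matched pairs involving
twenty-four identities. We give a direct proof, about a page long. Pairing the
two Jacobi identities with the invariant form produces two scalar expressions.
One is symmetric in all four of its arguments and is the polar form of the
other, and these symmetries reduce every case to the hypotheses. The proof
needs one of the three conditions for fewer parities than before, shows that
the conditions are necessary, and works for an odd form as well. We also give
a short, independent proof of the theorem on matched pairs.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Kee$ is an arbitrary field of characteristic $2$, except where
we recall results obtained in characteristic $0$.

\subsection{Manin triples for Lie (super)algebras}
In characteristic $0$, Lie bialgebra structures on $\fg$ correspond to Manin
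triples $(\fg\oplus\fg^*,\fg,\fg^*)$, see Drinfeld \cite{D}. For super
versions, including those with an odd invariant form, see Olshansky \cite{O}
and Voronov \cite{V}.

In characteristic $2$, a Lie superalgebra carries a squaring which the bracket
does not determine, and which satisfies a Jacobi identity of its own. After a
first example in \cite{BeBou1}, Benayadi and Bouarroudj established the general
construction of Manin triples in this setting \cite[Theorem 3.1.1]{BeBou2}.
The purpose of this paper is to simplify the proof of that theorem.

\subsection{Matched pairs}
The proof in \cite{BeBou2}, the only one we know of, passes through an analog
of the matched pairs of Majid \cite{Maj}. It introduces eight maps subject to
twenty-four identities and shows that they define a Lie superalgebra
\cite[Theorem 3.5.1]{BeBou2}. It then specializes to the coadjoint actions.
The derivation of the twenty-four identities from the three hypotheses is left
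to the reader as a direct computation.

Our proof, given in \S\ref{proof}, uses neither matched pairs nor Drinfeld's
theorem. It relies only on the definitions. Since the theorem on matched pairs
has its own interest, we reprove it separately in \S\ref{matched}.

\subsection{Symmetry and polarization}
Two of the ideas we use are classical. First, if a bracket has an invariant
symmetric form, then pairing its Jacobiator with a fourth vector gives a
totally antisymmetric $4$-form. This fact underlies the treatment of the
double by means of the big bracket, due to Lecomte and Roger \cite{LR} and
Kosmann-Schwarzbach \cite{KS}; see also Kostant \cite{Ko}. Second, once the
ordinary Jacobi identity holds, the Jacobi identity for the squaring need only
be checked on a spanning set. This goes back to Jacobson's criterion for
restricted Lie algebras \cite[Ch.~V, \S7]{J}; for Lie superalgebras in
characteristic $2$, see Ehret \cite[\S2.1]{E}.

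What we add is the observation that the identity for the squaring, paired with
the form, also has a symmetry, see Eq.~\eqref{Q}. Together with the two
classical ideas, it makes all further computation unnecessary.

\medskip
\noindent\textbf{Notation.} We keep the conventions of \cite{BeBou2}, and cite
that paper by the numbering of its arXiv version. Let $\fg$ be
finite-dimensional, and let both $\fg$ and $\fg^*$ be Lie superalgebras. For
$x\in\fg$ and $f\in\fg^*$, the elements $f\circ\ad_x\in\fg^*$ and
$x\circ\ad_f\in\fg$ are defined by
\[
(f\circ\ad_x)(y)=f([x,y]),\qquad h(x\circ\ad_f)=[f,h](x)
\qquad\text{for all $y\in\fg$, $h\in\fg^*$.}
\]
We write $[\cdot,\cdot]$ for every bracket and $s$ for every squaring.

\section{Background}

\subsection{Lie superalgebras in characteristic $2$}
By a \emph{bracket with squaring} on a superspace $V=V_\ev\oplus V_\od$ we mean
an even bilinear bracket with $[a,a]=0$ for all $a\in V$, together with a map
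$s:V_\od\to V_\ev$ such that
\[
s(\lambda u)=\lambda^2s(u),\qquad s(u+v)=s(u)+s(v)+[u,v]
\qquad\text{for all $u,v\in V_\od$, $\lambda\in\Kee$.}
\]
Note that $[a,b]=[b,a]$. For $a,b,c\in V$ and $u\in V_\od$, put
\[
j(a,b,c):=[[a,b],c]+[[a,c],b]+[[b,c],a],\qquad
q(u,c):=[s(u),c]+[u,[u,c]].
\]
The map $j$ is trilinear and symmetric, and $q$ is linear in $c$. The cross
terms of $q(u+v,c)$ are $[[u,v],c]+[u,[v,c]]+[v,[u,c]]$, so
\begin{equation}\label{polar}
q(u+v,c)=q(u,c)+q(v,c)+j(u,v,c)\qquad\text{for all $u,v\in V_\od$, $c\in V$.}
\end{equation}

The space $V$ is a \emph{Lie superalgebra} if $j=0$ and $q=0$. The definition
in \cite{Le,BeBou2} asks for $q=0$, and for $j=0$ only on homogeneous triples
with at least two even entries. By \eqref{polar}, the two definitions agree.

\subsection{Invariant forms and Manin triples}
A bilinear form $\B$ on $V$ is \emph{invariant} if
$\B([a,b],c)=\B(a,[b,c])$ for all $a,b,c\in V$. A \emph{NIS} is a
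non-degenerate invariant symmetric form with $\B(u,u)=0$ for all $u\in V_\od$.
A \emph{Manin triple} $(\fh,\fg,\fk)$ consists of a Lie superalgebra $\fh$ with
an even NIS and two isotropic Lie sub-superalgebras such that
$\fh=\fg\oplus\fk$ as superspaces.

\section{Manin triples and matched pairs in characteristic $2$}

\subsection{Manin triples}

\begin{Theorem}[Manin triples, cf.\ {\cite[Theorem 3.1.1]{BeBou2}}]\label{main}
Let $\fg$ be a finite-dimensional Lie superalgebra whose dual $\fg^*$ is also a
Lie superalgebra. Equip $\fh:=\fg\oplus\fg^*$ with the even form
\[
\B(x+f,y+h):=h(x)+f(y)\qquad\text{for all $x,y\in\fg$, $f,h\in\fg^*$.}
\]
The two given structures extend to a Lie superalgebra structure on $\fh$ for
which $\B$ is a NIS if and only if
\begin{align}
s(x)\circ\ad_h&=[x,x\circ\ad_h]+x\circ\ad_{h\circ\ad_x}
&&\text{for all $x\in\fg_\od$, $h\in\fg^*$,}\label{Sq}\\
s(f)\circ\ad_y&=[f,f\circ\ad_y]+f\circ\ad_{y\circ\ad_f}
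&&\text{for all $f\in\fg^*_\od$, $y\in\fg$,}\label{Sqd}
\end{align}
and, for all $x\in\fg_\ev$, $y\in\fg$ and $f\in\fg^*_\ev$,
\begin{equation}\label{Bra}
[x\circ\ad_f,y]=y\circ\ad_{f\circ\ad_x}+[x,y\circ\ad_f]
+x\circ\ad_{f\circ\ad_y}+[x,y]\circ\ad_f .
\end{equation}
The extension is unique, and is given by
\begin{align}
[x+f,y+h]&=[x,y]+y\circ\ad_f+x\circ\ad_h+[f,h]+f\circ\ad_y+h\circ\ad_x,
\label{bracket}\\
s(x+f)&=s(x)+s(f)+f\circ\ad_x+x\circ\ad_f\qquad\text{for $x,f$ odd.}
\label{square}
\end{align}
When it exists, $(\fh,\fg,\fg^*)$ is a Manin triple, and \eqref{Bra} holds for
all $x,y\in\fg$ and $f\in\fg^*$.
\end{Theorem}

\begin{Remark}
In \cite{BeBou2}, Eq.~\eqref{Bra} is imposed on three ranges of parities. We
assume it only on the second of them, so Theorem~\ref{main} contains the
statement given there.
\end{Remark}

\subsection{Proof of Theorem \ref{main}}\label{proof}
Below, $x,y\in\fg$ and $f,h\in\fg^*$, while $a,b,c,d\in\fh$ and
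$u,v\in\fh_\od$. The form $\B$ is symmetric and non-degenerate, $\B(a,a)=0$
for all $a$, and both summands are isotropic.

\medskip
\noindent\textbf{Step 1: the bracket and the squaring.}
In any extension for which $\B$ is invariant, we have
\begin{equation}\label{forced}
\B([x,f],y)=f([x,y]),\qquad \B([x,f],h)=[f,h](x).
\end{equation}
Hence $[x,f]=x\circ\ad_f+f\circ\ad_x$. Moreover, $s(x+f)=s(x)+s(f)+[x,f]$ for
odd $x$ and $f$. This proves uniqueness and the formulas \eqref{bracket},
\eqref{square}.

From now on, we define the operations on $\fh$ by these formulas. They form a
bracket with squaring. Indeed, the bracket is even and bilinear, the mixed
terms of $[x+f,x+f]$ cancel in pairs, $s(\lambda u)=\lambda^2s(u)$, and for odd
$u=x+f$ and $v=y+h$ we have
\[
s(u+v)+s(u)+s(v)=[x,y]+[f,h]+[x,h]+[y,f]=[u,v].
\]
The form $\B$ is invariant because $\B([a,b],c)$ is symmetric in $a,b,c$. In
fact, this expression vanishes if $a,b,c$ lie in the same summand. By
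\eqref{forced}, it equals $f([x,y])$ if they are $x,y,f$ in any order, and
$[f,h](x)$ if they are $f,h,x$ in any order. It remains to decide when $j=0$
and $q=0$.

\medskip
\noindent\textbf{Step 2: two symmetries.}
By invariance,
\begin{align}
J(a,b,c,d)&:=\B(j(a,b,c),d)\notag\\
&\phantom{:}=\B([a,b],[c,d])+\B([a,c],[b,d])+\B([b,c],[a,d]),\label{J}\\
Q(u;c,d)&:=\B(q(u,c),d)=\B(s(u),[c,d])+\B([u,c],[u,d]).\label{Q}
\end{align}
The sum in \eqref{J} runs over the three ways to split four arguments into two
pairs. Therefore, \emph{$J$ is symmetric in all its arguments}. Eq.~\eqref{Q}
shows that \emph{$Q$ is symmetric in $c$ and $d$}. By \eqref{polar},
\begin{equation}\label{QJ}
Q(u+v;c,d)=Q(u;c,d)+Q(v;c,d)+J(u,v,c,d).
\end{equation}
Since $\B$ is non-degenerate, $\fh$ is a Lie superalgebra if and only if $J=0$
and $Q=0$.

\medskip
\noindent\textbf{Step 3: the meaning of the hypotheses.}
By \eqref{bracket}, the sum of the two sides of \eqref{Sq} is the
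$\fg$-component of $q(x,h)$. For \eqref{Sqd}, it is the $\fg^*$-component of
$q(f,y)$, and for \eqref{Bra}, it is the $\fg$-component of $j(x,y,f)$. The
$\fg$-component of a vector vanishes exactly when the vector is orthogonal to
$\fg^*$, and vice versa. Thus the three equations read, respectively,
\[
Q(x;h,\fg^*)=0,\qquad Q(f;y,\fg)=0,\qquad J(x,y,f,\fg^*)=0.
\]
In particular, they are necessary, the last one for all parities.

\medskip
\noindent\textbf{Step 4: sufficiency.}
Assume \eqref{Sq}, \eqref{Sqd} and \eqref{Bra}.

(i) \emph{$Q(u;\cdot,\cdot)=0$ if $u\in\fg_\od$ or $u\in\fg^*_\od$.}
Let $u\in\fg_\od$. Since $\fg$ is a Lie superalgebra, $Q(u;c,d)=0$ for
$c\in\fg$. By symmetry, the same is true for $d\in\fg$. The remaining case
$c,d\in\fg^*$ is \eqref{Sq}. For $u\in\fg_\od^*$, exchange the two summands and
use \eqref{Sqd}.

(ii) \emph{$J=0$.} It suffices to take homogeneous arguments, each lying in
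$\fg$ or in $\fg^*$. If three of them lie in the same summand, move them to the
first three places; then $J$ vanishes by the Jacobi identity of that summand.
This leaves $J(x,y,f,h)=J(f,h,x,y)$. If $x,y$ are both odd, or $f,h$ are both
odd, it vanishes by \eqref{QJ} and (i). Otherwise we may assume by symmetry
that $x$ and $f$ are even, and it vanishes by \eqref{Bra}.

(iii) \emph{$Q=0$.} By \eqref{QJ} and (ii), $Q$ is additive in $u$. So it
vanishes by (i). \qed

\begin{Remark}[Odd forms]\label{odd}
The parity of $\B$ was used only to see that the bracket \eqref{bracket} is
even, and for this it is enough that $\B$ be homogeneous. Hence the theorem and
its proof remain valid if $\fg^*$ is replaced throughout by $\Pi(\fg^*)$, the
dual space with reversed parity. The resulting NIS on $\fg\oplus\Pi(\fg^*)$ is
odd. The study of such triples is proposed in \cite[\S5, item (4)]{BeBou2}.
\end{Remark}

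\subsection{A cohomological interpretation and an example}
A linear map $c$ from $\fg$ to a $\fg$-module is a \emph{$1$-cocycle} if
\[
c([x,y])+x\cdot c(y)+y\cdot c(x)=0\ \ \text{for $x,y\in\fg$},\qquad
c(s(x))+x\cdot c(x)=0\ \ \text{for $x\in\fg_\od$}.
\]
Let $c_\fg:\fg\to\fg\otimes\fg$ be the transpose of the bracket of $\fg^*$,
that is, $\langle f\otimes h,c_\fg(x)\rangle=[f,h](x)$. Define $c_{\fg^*}$ in
the same way. The expressions $J$ and $Q$ give a quick proof of
\cite[Prop.~3.3.1]{BeBou2}.

\begin{Corollary}[Cocycle conditions]\label{cocycle}
The extension in Theorem~\ref{main} exists if and only if both $c_\fg$ and
$c_{\fg^*}$ are $1$-cocycles.
\end{Corollary}

\begin{proof}
The definitions give
\begin{align*}
\langle f\otimes h,x\cdot c_\fg(y)\rangle
&=[f\circ\ad_x,h](y)+[f,h\circ\ad_x](y),\\
\B([x,f],[y,h])&=[f\circ\ad_x,h](y)+[f,h\circ\ad_y](x).
\end{align*}
Substituting into \eqref{J} and \eqref{Q}, we obtain
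\begin{align*}
J(x,y,f,h)&=\langle f\otimes h,\;c_\fg([x,y])+x\cdot c_\fg(y)+y\cdot c_\fg(x)\rangle,\\
Q(x;f,h)&=\langle f\otimes h,\;c_\fg(s(x))+x\cdot c_\fg(x)\rangle .
\end{align*}
The same formulas hold with $\fg$ and $\fg^*$ exchanged. Now apply Step 3 and
Theorem~\ref{main}.
\end{proof}

The remark after \cite[Prop.~3.3.2]{BeBou2} conjectures that the cocycle
conditions for $c_\fg$ and for $c_{\fg^*}$ are not equivalent. The following
example confirms this.

\begin{Example}[The Heisenberg superalgebra]\label{example}
Let $\fg$ have a basis consisting of odd $\xi,\eta$ and even central $z$, with
$s(\alpha\xi+\beta\eta)=\alpha\beta z$, so that $[\xi,\eta]=z$. Give $\fg^*$ the
zero bracket and the squaring $s(\alpha\xi^*+\beta\eta^*)=\alpha^2z^*$. Then
$c_\fg=0$ is a cocycle, and \eqref{Sq} and \eqref{Bra} hold because
$x\circ\ad_f=0$ for all $x$ and $f$. However, for $f=\xi^*$ and $y=\xi$, the
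left side of \eqref{Sqd} is $z^*\circ\ad_\xi=\eta^*$ and the right side is $0$.
By Corollary~\ref{cocycle}, $c_{\fg^*}$ is not a cocycle.
\end{Example}

\subsection{Matched pairs}\label{matched}
Without an invariant form, the symmetries of Step 2 are not available, but
\eqref{polar} still applies. Let $\fg$ and $\fk$ be Lie superalgebras with even
bilinear maps $(x,a)\mapsto x\act a\in\fk$ and $(a,x)\mapsto a\act x\in\fg$,
where $x\in\fg$ and $a\in\fk$. Extend the brackets and squarings to
$\fg\oplus\fk$ by
\begin{equation}\label{mp}
[x,a]=[a,x]:=a\act x+x\act a,\qquad
s(x+a):=s(x)+s(a)+[x,a]\quad\text{for $x,a$ odd.}
\end{equation}
As in Step 1, this is a bracket with squaring. The \emph{mirror image} of an
identity is obtained by exchanging the roles of $\fg$ and $\fk$.

\begin{Theorem}[Matched pairs, cf.\ {\cite[Theorem 3.5.1]{BeBou2}}]\label{mpthm}
The formulas \eqref{mp} make $\fg\oplus\fk$ a Lie superalgebra if and only if
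the following identities and their mirror images hold. For all $x\in\fg_\ev$,
$y\in\fg$ and $a\in\fk$,
\begin{align}
[x,y]\act a&=x\act(y\act a)+y\act(x\act a),\tag{M1}\\
a\act[x,y]&=[a\act x,y]+[x,a\act y]+(x\act a)\act y+(y\act a)\act x;\tag{M2}
\end{align}
and for all $x\in\fg_\od$ and $a\in\fk$,
\begin{align}
s(x)\act a&=x\act(x\act a),\tag{M3}\\
a\act s(x)&=[x,a\act x]+(x\act a)\act x.\tag{M4}
\end{align}
\end{Theorem}

\begin{proof}
Identities (M1) and (M2) are the $\fk$- and $\fg$-components of $j(x,y,a)=0$.
Identities (M3) and (M4) are those of $q(x,a)=0$. So all of them are necessary.

Conversely, assume that they hold. Then $q(x,\cdot)=0$ for $x\in\fg_\od$. For
homogeneous $x,y\in\fg$, we have $j(x,y,a)=0$: by hypothesis if $x$ or $y$ is
even, and by \eqref{polar} if both are odd. The mirror statements hold too, and
$j$ vanishes on $\fg$ and on $\fk$. Hence $j=0$. By \eqref{polar}, $q$ is
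additive in its first argument, so $q=0$.
\end{proof}

\begin{Remark}[Comparison with \cite{BeBou2}]
The eight maps of \cite[\S3.5]{BeBou2} are the homogeneous components of our
two. With subscripts denoting parities,
\[
\begin{array}{llll}
x_0\act a_0=\pi(x_0)(a_0),&x_0\act a_1=\lambda(x_0)(a_1),&
x_1\act a_0=\tilde\mu(a_0)(x_1),&x_1\act a_1=r_\fk(x_1,a_1),\\[1mm]
a_0\act x_0=\rho(a_0)(x_0),&a_0\act x_1=\mu(a_0)(x_1),&
a_1\act x_0=\tilde\lambda(x_0)(a_1),&a_1\act x_1=r_\fg(x_1,a_1).
\end{array}
\]
For even $y$, (M1) and its mirror image say that $\pi,\lambda,\rho,\mu$ are
representations. To locate the other cases, number the six systems of
identities preceding \cite[Theorem 3.5.1]{BeBou2} by I--VI, and write II.4 for
the fourth line of the second system, and so on. In the table, each mirror
image is given in parentheses.
\[
\begin{array}{l|c|c}
 & a\text{ even} & a\text{ odd}\\ \hline
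\text{(M1), $y$ odd}  & \text{II.4 (II.3)}  & \text{IV.2 (III.2)}\\
\text{(M2), $y$ even} & \text{I.1 (I.2)}    & \text{II.5 (II.6)}\\
\text{(M2), $y$ odd}  & \text{II.1 (II.2)}  & \text{III.1 (IV.1)}\\
\text{(M3)}           & \text{IV.4 (III.4)} & \text{V.3 (VI.3)}\\
\text{(M4)}           & \text{III.3 (IV.3)} & \text{VI.2 (V.2)}
\end{array}
\]
Thus Theorem~\ref{mpthm} implies \cite[Theorem 3.5.1]{BeBou2}, and the four
identities V.1, V.4, VI.1 and VI.4 need not be assumed.
\end{Remark}

\section{Conclusion and outlook}

(1) The theorem on Manin triples in characteristic $2$ follows from the
symmetries of \eqref{J} and \eqref{Q} and the polarization formula \eqref{QJ}.
The same argument shows that its conditions are necessary.

(2) Condition \eqref{Bra} is needed only for even $x$ and $f$. On the other
hand, Example~\ref{example} and its mirror image show that neither condition on
the squarings can be dropped.

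(3) Remark~\ref{odd} provides the triples with an odd NIS. We have not
addressed the results of \cite{BeBou2} on $r$-matrices and double extensions,
nor their possible odd analogs.

\end{document}
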